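\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Matching Markets with Endowments:\\ Short Proofs of Existence and Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Tr\"obst and Vazirani \cite{GTV} introduced $\epsilon$-approximate equilibria for the Arrow-Debreu version of the Hylland-Zeckhauser market (ADHZ). They proved that such equilibria exist, and that they can be computed efficiently when utilities are bi-valued. We give short, self-contained proofs of both statements.
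\begin{enumerate}
\item For linear utilities, existence follows from one application of Brouwer's theorem to an explicit map. We use no demand correspondence and no earlier equilibrium theorem.
\item For dichotomous and bi-valued utilities, a single ascending auction finds an equilibrium with at most $n^3/\epsilon+1$ maximum flow computations. Budgets are rounded to integers, and prices step through the fractions with denominator at most $n$. Such a step never overshoots, so the market clears exactly and all bundles are exactly optimal.
\end{enumerate}
\end{abstract}

\section{Introduction}

The Hylland-Zeckhauser (HZ) mechanism \cite{HZ} matches $n$ agents to $n$ goods by letting the agents buy probability shares with artificial money. If the agents already own the goods, the natural budget of an agent is the market value of what she owns. The resulting exchange market, called ADHZ, may have no equilibrium \cite{HZ}. Garg, Tr\"obst and Vazirani \cite{GTV} therefore allowed budgets to deviate slightly from these values, while keeping all other equilibrium conditions exact. Their main result for this model has two parts: an $\epsilon$-approximate equilibrium always exists, and for dichotomous utilities there is a combinatorial fully polynomial time approximation scheme (FPTAS) for finding one. We give a new proof of each part. The two proofs are independent.

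{\bf 1).} Existence is deduced in \cite{GTV} from a theorem of Echenique, Miralles and Zhang \cite{EMZ} on $\alpha$-slack equilibria. That theorem is proved by applying Kakutani's theorem to the correspondence of cheapest optimal bundles. We prove the required case directly (Theorem~\ref{thm:exist}). Each agent gets one extra variable, her exchange rate between utility and money, and then all equilibrium conditions can be read off from one Brouwer fixed point.

{\bf 2).} The FPTAS of \cite{GTV} is built in layers. A minimum vertex cover splits the market. A procedure modeled on \cite{DPSV} then finds and freezes tight sets, which yields an HZ equilibrium for fixed budgets. A variant of this procedure shows that prices can be updated monotonically when budgets grow. Finally, an outer loop recomputes budgets until prices nearly stabilize. We replace these layers by one loop (Theorem~\ref{thm:alg}): compute a maximum flow, and if some agent is not fully served, move the prices of the goods she can reach to the next point of a fixed grid. No tight set or step length is computed, and there are no intermediate equilibria. What makes this possible is that, with integer budgets, the demand of a group of agents cannot jump over an integer between two grid points (Lemma~\ref{lem:grid}).

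Both constructions give some good the price zero. This is more than the definition in \cite{GTV} asks for, and it matters for the fairness guarantees; see Remark~\ref{rem:norm}. The only outside results we use are Brouwer's theorem and the basic theory of maximum flows.

\subsection{Related Results}

The existence theorem of \cite{EMZ} also covers allocation constraints and nonlinear utilities, which we do not treat. Existence theorems for other generalizations of HZ appear in \cite{GTaoV,BBR}. Adjusting weights on utilities until budgets are met is an idea of Negishi \cite{Negishi}. It has been applied to pseudo-markets by Gul, Pesendorfer and Zhang \cite{GPZ} and by Braverman \cite{Braverman}. Braverman's argument is the closest to ours. He derives the HZ theorem, without endowments, from Brouwer's theorem and properties of VCG prices. We instead let a price-setting player choose the prices, as Arrow and Debreu do \cite{AD}. Other Brouwer maps for HZ were designed to prove membership in FIXP \cite{VY,FHHH}.

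Vazirani and Yannakakis \cite{VY} gave a strongly polynomial algorithm for HZ with bi-valued utilities and equal budgets; the dichotomous model goes back to Bogomolnaia and Moulin \cite{BM}. Panageas et al.\ \cite{PSTV} recently extended this algorithm to concave utilities with two slopes, again without endowments. They also showed that three utility values make approximation PPAD-hard, which sharpens \cite{CCPY}.

Our auction uses several known ingredients. Raising the prices of an overdemanded set is due to Demange, Gale and Sotomayor \cite{DGS}. The invariant that all priced goods can be sold comes from \cite{DPSV}. Garg and Kapoor \cite{GK} use discrete price steps in exchange markets, at the cost of approximate optimality. Our flow network is that of \cite{GTV}, measured in goods instead of money, and we bound the sum of prices much as they do. It is also known that prices in the dichotomous HZ market can be taken to be ratios of small integers \cite{VY}. What we add is the rounding of budgets, which lets one grid of such ratios serve for the whole run although the budgets keep changing.

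\section{The Hylland-Zeckhauser Mechanism}

There is a set $A$ of $n$ agents and a set $G$ of $n$ goods. A \emph{bundle} is a point of $\Delta=\{y\in\mathbb{R}^G_{\ge0}:\sum_j y_j=1\}$. Agent $i$ has a vector $u_i\in\mathbb{R}^G_{\ge0}$ and derives utility $u_i\cdot y$ from bundle $y$. A \emph{fractional perfect matching} $x$ gives each agent a bundle $x_i$ so that $\sum_i x_{ij}=1$ for every good $j$.

\begin{definition}\label{def:hz}
A fractional perfect matching $x$ and prices $p\in\mathbb{R}^G_{\ge0}$ form an \emph{HZ equilibrium} for budgets $b$ if the following hold for every agent $i$.
\begin{enumerate}
\item Her bundle is affordable: $p\cdot x_i\le b_i$.
\item It is best among affordable bundles: if $y\in\Delta$ and $p\cdot y\le b_i$, then $u_i\cdot y\le u_i\cdot x_i$.
\item It is cheapest for its utility: if $y\in\Delta$ and $u_i\cdot y\ge u_i\cdot x_i$, then $p\cdot y\ge p\cdot x_i$.
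\end{enumerate}
The equilibrium is \emph{normalized} if $\min_j p_j=0$.
\end{definition}

Conditions 1--3 are unaffected if all prices and budgets are multiplied by one positive number. Since bundles have total mass one, they are also unaffected if one constant is added to all prices and budgets, or if a positive affine map is applied to the entries of $u_i$.

\section{The $\epsilon$-Approximate ADHZ Model}

In an \emph{ADHZ market}, agent $i$ also owns an endowment $e_i\in\Delta$, and $e$ is a fractional perfect matching. In particular $\sum_i p\cdot e_i=\sum_j p_j$ for all prices $p$.

\begin{definition}[\cite{GTV}]\label{def:adhz}
An \emph{$\epsilon$-approximate ADHZ equilibrium} is an HZ equilibrium $(x,p)$ for budgets $b$ such that $b_i=b_k$ whenever $e_i=e_k$, and
\[
(1-\epsilon)\,p\cdot e_i\;\le\; b_i\;\le\;\epsilon+p\cdot e_i\qquad\text{for all } i\in A.
\]
\end{definition}

These conditions weaken as $\epsilon$ grows, so we assume $0<\epsilon\le1$ throughout.

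\begin{remark}\label{rem:norm}
Without normalization, Definition~\ref{def:adhz} admits solutions that ignore the endowments. Take any HZ equilibrium for unit budgets and replace each $p_j$ by $1+r(p_j-1)$. For small $r>0$ this is still an HZ equilibrium for unit budgets, and it satisfies both inequalities. Such a solution need not be approximately individually rational. If two agents value only a good that the first one owns, the owner keeps just half of it, however small $\epsilon$ is. We do not use this shortcut. All equilibria constructed below are normalized.
\end{remark}

\subsection{Existence and Properties of Equilibria}

We use Brouwer's theorem in the form given by Hartman and Stampacchia \cite{HS}. Let $K\subseteq\mathbb{R}^N$ be nonempty, compact and convex, and let $F:K\to\mathbb{R}^N$ be continuous. Then there is a point $z\in K$ such that
\begin{equation}\label{eq:vi}
F(z)\cdot(z'-z)\le0\qquad\text{for all } z'\in K.
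\end{equation}
Indeed, any fixed point of the continuous map that sends $z$ to the point of $K$ nearest to $z+F(z)$ has this property.

\begin{theorem}\label{thm:exist}
Every ADHZ market has a normalized HZ equilibrium $(x,p)$ for the budgets $b_i=\epsilon+(1-\epsilon)\,p\cdot e_i$. In particular, it has an $\epsilon$-approximate ADHZ equilibrium.
\end{theorem}

\begin{proof}
Fix $M>0$ such that $M(u_{ij}-u_{ik})>n$ whenever $u_{ij}>u_{ik}$. For a point $(x,\lambda,p)$ of $K=\Delta^A\times[0,M]^A\times[0,n]^G$, put
\[
m=\min_j p_j,\qquad b_i=\epsilon(1+m)+(1-\epsilon)\,p\cdot e_i,\qquad \xi_j=\sum_i x_{ij}-1 .
\]
Let $F$ have the component $\lambda_iu_i-p$ for $x_i$, the component $b_i-p\cdot x_i$ for $\lambda_i$, and the component $\xi_j$ for $p_j$. Take a point satisfying \eqref{eq:vi}. Varying one factor of $K$ at a time gives:
\begin{itemize}
\item[(a)] $x_i$ maximizes $\lambda_i\,u_i\cdot y-p\cdot y$ over $y\in\Delta$;
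\item[(b)] $\lambda_i=M$ if $p\cdot x_i<b_i$, and $\lambda_i=0$ if $p\cdot x_i>b_i$;
\item[(c)] $p_j=n$ if $\xi_j>0$, and $p_j=0$ if $\xi_j<0$.
\end{itemize}

\emph{Bundles are affordable.} If $\lambda_i=0$, then (a) gives $p\cdot x_i=m<\epsilon+m\le b_i$, and (b) gives $\lambda_i=M$, which is absurd. So $\lambda_i>0$, and $p\cdot x_i\le b_i$ by (b).

\emph{The market clears.} Suppose $\xi\ne0$. Since $\sum_j\xi_j=0$, the vector $\xi$ has entries of both signs. By (c) we get $m=0$, $\sum_jp_j\ge n$ and $p\cdot\xi>0$. This contradicts
\[
p\cdot\xi=\sum_i p\cdot x_i-\sum_j p_j\le\sum_i b_i-\sum_jp_j=\epsilon\Big(n-\sum_jp_j\Big)\le0 .
\]

\emph{Bundles are optimal.} By (a), every $y\in\Delta$ satisfies $p\cdot y-p\cdot x_i\ge\lambda_i(u_i\cdot y-u_i\cdot x_i)$. As $\lambda_i>0$, this gives Condition~3 of Definition~\ref{def:hz}, and it gives Condition~2 when $p\cdot x_i=b_i$. When $p\cdot x_i<b_i$ we have $\lambda_i=M$. Prices differ by at most $n$, so by (a) and the choice of $M$, the bundle $x_i$ contains only goods of maximum utility for $i$. Condition~2 holds in this case too.

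Finally, subtract $m$ from all prices and budgets. The new prices $p'$ have minimum zero, and the new budgets are $b_i-m=\epsilon+(1-\epsilon)\,p'\cdot e_i$.
\end{proof}

For completeness we include the guarantees stated in \cite{GTV}. The arguments are the standard ones.

\begin{theorem}\label{thm:props}
Let $(x,p)$ be a normalized $\epsilon$-approximate ADHZ equilibrium.
\begin{enumerate}
\item (Pareto optimality.) No fractional perfect matching is at least as good as $x$ for all agents and better for one.
\item (Equal-type envy-freeness.) If $e_i=e_k$, then $u_i\cdot x_i\ge u_i\cdot x_k$.
\item (Approximate weak core stability.) Suppose a nonempty set $A'$ of agents redistributes its endowments, giving each member $i$ a vector $y_i\ge0$ of mass at most one. Then $u_i\cdot x_i\ge(1-\epsilon)\,u_i\cdot y_i$ for some $i\in A'$.
\item (Approximate individual rationality.) $u_i\cdot x_i\ge(1-\epsilon)\,u_i\cdot e_i$ for all $i$.
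\end{enumerate}
\end{theorem}

\begin{proof}
By Conditions 2 and 3, a Pareto improvement would cost every agent at least as much as $x$ and some agent more. But every fractional perfect matching costs $\sum_jp_j$ in total. This proves the first claim. The second holds because $i$ can afford $x_k$. For the third, $\sum_{i\in A'}p\cdot y_i\le\sum_{i\in A'}p\cdot e_i$, so some member has $p\cdot y_i\le p\cdot e_i$. She can afford $(1-\epsilon)y_i$, filled up to a bundle with a good of price zero. The fourth claim is the case $A'=\{i\}$, $y_i=e_i$.
\end{proof}

\section{Algorithm for Dichotomous Utilities}

Utilities are \emph{dichotomous} if they lie in $\{0,1\}$, and \emph{bi-valued} if each $u_i$ takes at most two values. In either case we may replace the largest value of $u_i$ by $1$ and the other value, if there is one, by $0$. So we assume that utilities are dichotomous and that every agent $i$ \emph{likes} some good $j$, meaning $u_{ij}=1$.

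Prices will lie in the grid
\[
\Theta=\{a/c:\ a\in\mathbb{Z}_{\ge0},\ c\in\{1,\dots,n\}\}.
\]
The successor of $t$ in $\Theta$ is $t^+=\min_{1\le c\le n}(\lfloor ct\rfloor+1)/c$, and $t^+-t\ge1/n^2$. For $b\ge1$ we read $\min\{1,b/0\}$ as $1$.

\begin{lemma}\label{lem:grid}
Let $(b_i)_{i\in\Gamma}$ be finitely many positive integers and let $f(s)=\sum_{i\in\Gamma}\min\{1,b_i/s\}$. If $t\in\Theta$, $r\in\{1,\dots,n\}$ and $f(t)>r$, then $f(t^+)\ge r$.
\end{lemma}

\begin{proof}
The function $f$ is continuous and non-increasing on $[0,\infty)$ and tends to $0$. So $f(s)=r$ for some $s>t$. Write this equation as $h+B/s=r$, where $h$ counts the terms equal to $1$ and $B$ is the sum of the $b_i$ in the other terms. Since $|\Gamma|\ge f(t)>r$, not all terms equal $1$, so $B>0$. Hence $s=B/(r-h)\in\Theta$. It follows that $s\ge t^+$ and $f(t^+)\ge f(s)=r$.
\end{proof}

Given prices $p$, let $\pi_i$ be the lowest price of a good that $i$ likes, and let $D_i$ be the set of goods of price $\pi_i$ that she likes. Define her \emph{budget} and her \emph{demand} by
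\begin{equation}\label{eq:budget}
b_i=1+\lfloor(1-\epsilon)\,p\cdot e_i\rfloor,\qquad d_i=\min\{1,b_i/\pi_i\}.
\end{equation}
The network $N(p)$ has an edge of capacity $d_i$ from the source to each agent $i$, an edge of infinite capacity from $i$ to each $j\in D_i$, and an edge of capacity $1$ from each good to the sink. We write $x_{ij}$ for the flow from $i$ to $j$. Agent $i$ \emph{holds} $j$ if $x_{ij}>0$, and she is \emph{short} if $\sum_jx_{ij}<d_i$. Good $j$ is \emph{sold out} if $\sum_ix_{ij}=1$. An \emph{alternating path} may step from an agent $i$ to any good in $D_i$, and from a good to any agent who holds it.

\begin{tcolorbox}[colback=white]
\begin{alg}\label{alg:auction}
{\bf Ascending auction for dichotomous utilities}\normalfont
\begin{enumerate}
\item Set $p\leftarrow0$.
\item Compute $b$ and $d$ from \eqref{eq:budget}, and find a maximum flow $x$ in $N(p)$.
\item If some agent $k$ is short, let $S$ be the set of goods reachable from $k$ by alternating paths. Set $p_j\leftarrow p_j^+$ for all $j\in S$ and go to Step~2.
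\item Otherwise, extend $x$ to a fractional perfect matching by greedily handing out the unsold amounts. Output this matching, the prices $\epsilon p$ and the budgets $\epsilon b$.
\end{enumerate}
\end{alg}
\end{tcolorbox}

Call $p$ \emph{sellable} if some flow in $N(p)$ sells out every good of positive price. In that case every maximum flow does so, because no agent is adjacent both to a good of positive price and to a good of price zero.

We need the fractional form of Hall's theorem \cite{Gale}, which is immediate from the max-flow min-cut theorem. Suppose agents have real capacities and $S$ is a set of goods in unit supply. Then $S$ can be fully distributed among adjacent agents within their capacities if and only if, for every $R\subseteq S$, the agents adjacent to $R$ have total capacity at least $|R|$.

\begin{lemma}\label{lem:inv}
Throughout Algorithm~\ref{alg:auction}, $p$ is sellable and some good has price zero.
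\end{lemma}

\begin{proof}
Both statements hold for $p=0$. Assume they hold before an execution of Step~3. The symbols $x,b_i,d_i,D_i$ will refer to the values before the raise. Let $T$ be the set of agents reachable from $k$, including $k$. Then $D_i\subseteq S$ for all $i\in T$, and only agents of $T$ hold goods of $S$. Since $p_j=\pi_i$ along every edge, all goods of $S$ have the same price $t$, and $\pi_i=t$ for $i\in T$. Every good of $S$ is sold out, since otherwise $x$ could be augmented.

As $k$ is short, the total flow is less than $n$, so some good is not sold out. This good has price zero and lies outside $S$. It therefore keeps price zero.

To prove that the new prices are sellable, take a nonempty $R\subseteq S$ and let $\Gamma=\{i\in T:D_i\cap R\ne\emptyset\}$. The agents of $\Gamma$ hold all of $R$. Follow an alternating path from $k$ until it first enters $R$. The last agent before that point belongs to $\Gamma$, and she either is $k$ or holds a good outside $R$. In both cases she holds less of $R$ than her demand. Therefore
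\[
\sum_{i\in\Gamma}\min\{1,b_i/t\}>|R|,\qquad\text{and by Lemma~\ref{lem:grid},}\qquad\sum_{i\in\Gamma}\min\{1,b_i/t^+\}\ge|R| .
\]
By Hall's theorem, we can redistribute all of $S$ among $T$ so that each $i\in T$ receives only goods of $D_i$, and at most $\min\{1,b_i/t^+\}$ in total. Leave the holdings of the other agents unchanged.

We check that this is a flow in the new network. No budget has decreased. For $i\in T$, the goods of $D_i$ now cost $t^+$, and the other goods she likes already cost at least $t^+$. So the goods of $D_i$ are still cheapest for her, and her new demand is at least $\min\{1,b_i/t^+\}$. If $i\notin T$ holds a good, then that good lies outside $S$ and keeps its price. So it is still cheapest for her, and her demand has not decreased. This flow sells out $S$ and every good that had positive price before.
\end{proof}

\begin{theorem}\label{thm:alg}
For dichotomous or bi-valued utilities and rational $e$ and $\epsilon$, Algorithm~\ref{alg:auction} computes a rational, normalized $\epsilon$-approximate ADHZ equilibrium. It uses at most $n^3/\epsilon+1$ maximum flow computations and runs in time polynomial in the input size and $1/\epsilon$.
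\end{theorem}

\begin{proof}
\emph{Termination.} By Lemma~\ref{lem:inv}, every flow found in Step~2 sells out all goods of positive price. Agent $i$ pays at most $\pi_id_i\le b_i$ for her share of it. Hence
\[
\sum_jp_j\le\sum_ib_i\le n+(1-\epsilon)\sum_jp_j ,
\]
so $\sum_jp_j\le n/\epsilon$ at all times. Each raise increases this sum by at least $1/n^2$, so there are at most $n^3/\epsilon$ raises. All prices and budgets in the loop have $O(\log(2n/\epsilon))$ bits. Each round therefore takes polynomial time, for example with the flow algorithm of \cite{EK}.

\emph{Equilibrium.} In Step~4, each agent $i$ holds exactly $d_i$ units of liked goods at price $\pi_i$, and the unsold amounts have price zero. So her final bundle has utility at least $d_i$ and costs exactly $\pi_id_i\le b_i$. On the other hand, every $y\in\Delta$ satisfies
\[
u_i\cdot y\le1\qquad\text{and}\qquad p\cdot y\ge\pi_i\,(u_i\cdot y).
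\]
Thus an affordable bundle has utility at most $d_i$, and a bundle of utility at least $d_i$ costs at least $\pi_id_i$. Hence we have an HZ equilibrium for prices $p$ and budgets $b$, and so also for $\epsilon p$ and $\epsilon b$. It is normalized by Lemma~\ref{lem:inv}.

\emph{Budgets.} By \eqref{eq:budget}, agents with equal endowments have equal budgets, and
\[
(1-\epsilon)\,(\epsilon p)\cdot e_i\;<\;\epsilon b_i\;\le\;\epsilon+(1-\epsilon)\,(\epsilon p)\cdot e_i .
\]
This implies both inequalities of Definition~\ref{def:adhz}.
\end{proof}

\section{Discussion}

For $\epsilon=1$ all budgets equal $1$. Theorem~\ref{thm:exist} is then the existence theorem of \cite{HZ}, and Theorem~\ref{thm:alg} gives an exact polynomial time algorithm for HZ with bi-valued utilities, as first obtained in \cite{VY}. The paper \cite{GTV} also contains a market with no exact equilibrium and results on a separate Nash bargaining model. We have not revisited these.

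Like the algorithm of \cite{GTV}, the auction has a running time bound that is polynomial in $1/\epsilon$. We leave open whether a normalized equilibrium for dichotomous utilities can be found in time polynomial in the input size and $\log(1/\epsilon)$.

\begin{thebibliography}{99}

\bibitem{AD} K.~J. Arrow and G.~Debreu. Existence of an equilibrium for a competitive economy. \emph{Econometrica}, 22(3):265--290, 1954.

\bibitem{BBR} P.~Becker, F.~Brandt, and S.~Rammohan. Efficient and envy-free random assignment beyond expected utility. arXiv:2606.13730, 2026.

\bibitem{BM} A.~Bogomolnaia and H.~Moulin. Random matching under dichotomous preferences. \emph{Econometrica}, 72(1):257--279, 2004.

\bibitem{Braverman} M.~Braverman. Optimization-friendly generic mechanisms without money. arXiv:2106.07752, 2021.

\bibitem{CCPY} T.~Chen, X.~Chen, B.~Peng, and M.~Yannakakis. Computational hardness of the Hylland-Zeckhauser scheme. In \emph{SODA}, 2022.

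\bibitem{DGS} G.~Demange, D.~Gale, and M.~Sotomayor. Multi-item auctions. \emph{Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem{DPSV} N.~R. Devanur, C.~H. Papadimitriou, A.~Saberi, and V.~V. Vazirani. Market equilibrium via a primal-dual algorithm for a convex program. \emph{Journal of the ACM}, 55(5), 2008.

\bibitem{EMZ} F.~Echenique, A.~Miralles, and J.~Zhang. Constrained pseudo-market equilibrium. \emph{American Economic Review}, 111(11), 2021. arXiv:1909.05986.

\bibitem{EK} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{Journal of the ACM}, 19(2):248--264, 1972.

\bibitem{FHHH} A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender. FIXP-membership via convex optimization: Games, cakes, and markets. arXiv:2111.06878, 2021.

\bibitem{Gale} D.~Gale. A theorem on flows in networks. \emph{Pacific Journal of Mathematics}, 7(2):1073--1082, 1957.

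\bibitem{GTaoV} J.~Garg, Y.~Tao, and L.~A. V\'egh. Approximating equilibrium under constrained piecewise linear concave utilities with applications to matching markets. In \emph{SODA}, 2022.

\bibitem{GTV} J.~Garg, T.~Tr\"obst, and V.~V. Vazirani. One-sided matching markets with endowments: Equilibria and algorithms. arXiv:2009.10320 (the version referred to here). Journal version in \emph{Autonomous Agents and Multi-Agent Systems}, 38(2):40, 2024.

\bibitem{GK} R.~Garg and S.~Kapoor. Auction algorithms for market equilibrium. \emph{Mathematics of Operations Research}, 31(4):714--729, 2006.

\bibitem{GPZ} F.~Gul, W.~Pesendorfer, and M.~Zhang. Efficient allocation of indivisible goods in pseudomarkets with constraints. \emph{Journal of Political Economy}, 132:3708--3736, 2024.

\bibitem{HS} P.~Hartman and G.~Stampacchia. On some non-linear elliptic differential-functional equations. \emph{Acta Mathematica}, 115:271--310, 1966.

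\bibitem{HZ} A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem{Negishi} T.~Negishi. Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica}, 12:92--97, 1960.

\bibitem{PSTV} I.~Panageas, A.~Shein, S.~Taherijam, and V.~V. Vazirani. Exploring the tractability frontier of Hylland-Zeckhauser models. arXiv:2610.35848, 2026.

\bibitem{VY} V.~V. Vazirani and M.~Yannakakis. Computational complexity of the Hylland-Zeckhauser scheme for one-sided matching markets. arXiv:2004.01348, 2020.

\end{thebibliography}
\end{document}
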